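\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{\bf Generic asymptotic stability of domain walls\\ in the coupled Gross--Pitaevskii equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the long-time behavior of finite-energy perturbations of domain walls in coupled Gross--Pitaevskii equations on the line. For a general nonlinearity, we show that an energetically stable wall satisfies a nonlinear local energy decay estimate if and only if its linearization has no nonzero embedded eigenvalue and no non-radiating threshold resonance. The estimate implies asymptotic stability. We then prove that generic one-parameter families of systems avoid both obstructions altogether. Two results without spectral hypotheses follow. After one generic, arbitrarily small correction of the cubic nonlinearity, the energy-minimizing walls are asymptotically stable for all couplings $\gamma>1$ at once. For the exact cubic nonlinearity and a generic localized potential, every stably pinned wall is asymptotically stable, again for all $\gamma>1$ at once.
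\end{abstract}

\section{Introduction}

Two immiscible Bose--Einstein condensates are separated by a transition layer called a domain wall. A perturbed wall is expected to radiate its excess energy and return to rest. In this work we prove that it does so for generic systems, throughout the immiscible range of the coupling.

Consider the coupled Gross--Pitaevskii equations
\begin{equation}\label{GP}
i\partial_t\psi_j=-\partial_x^2\psi_j+V(x)\psi_j+F_j(|\psi_1|^2,|\psi_2|^2)\psi_j,\qquad j=1,2,\quad x\in\R .
\end{equation}
Here $V\in C_c^\infty(\R)$ is real, possibly zero, $F(\xi_1,\xi_2)$ is smooth on the closed quadrant $\R^2_+$, and the subscripts $1,2$ on $F$ denote partial derivatives. The conserved energy of $\Psi=(\psi_1,\psi_2)$ is
$$E(\Psi)=\int_\R\Big(|\Psi'|^2+V|\Psi|^2+F(|\psi_1|^2,|\psi_2|^2)\Big)dx .$$
The model case is the cubic system,
\begin{equation}\label{cubic}
F^\gamma(\xi)=\tfrac12(\xi_1+\xi_2-1)^2+(\gamma-1)\xi_1\xi_2,\qquad\gamma>1 .
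\end{equation}
In general we assume that there are two nondegenerate pure phases:
\begin{itemize}
\item[(H)] For some $a,b>0$, we have $F=F_1=0$, $F_{11}>0$, $\omega_+:=F_2>0$ at $(a^2,0)$, and $F=F_2=0$, $F_{22}>0$, $\omega_-:=F_1>0$ at $(0,b^2)$.
\end{itemize}
A \emph{wall} is a stationary solution $U=(u_1,u_2)$ with $u_1,u_2>0$, which tends to $\mathbf a=(a,0)$ at $+\infty$ and to $\mathbf b=(0,b)$ at $-\infty$. It is \emph{monotone} if $u_1'>0>u_2'$. The second variation of $E$ at $U$ is given by the operators
$$L_-=-\partial_x^2+V+\operatorname{diag}(F_1,F_2),\qquad L_+=L_-+2\,(F_{jk}u_ju_k)_{j,k},$$
with the derivatives of $F$ evaluated at $(u_1^2,u_2^2)$. We call a wall \emph{stable} in either of two cases:
\begin{itemize}
\item (free wall) $V\equiv0$, $U$ is monotone, $L_+\ge0$ and $\ker L_+=\R U'$;
\item (pinned wall) $V\not\equiv0$ and $L_+\ge c>0$.
\end{itemize}

Say that $F$ is \emph{admissible} if (H) holds, $F>0$ away from the two pure phases, $F_{12}>0$, and $\xi\cdot\nabla F\ge c|\xi|$ for large $|\xi|$. Alama, Bronsard, Contreras and Pelinovsky \cite[Theorems 2.1 and 3.1]{ABCP} proved that for admissible $F$ and $V\equiv0$ there are energy-minimizing walls, and that all of them are stable in the above sense. They also proved orbital stability in the distance
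$$\rho(\Psi,U)=\sum_{j}\Big(\|\psi_j'-u_j'\|_{L^2}+\big\||\psi_j|-u_j\big\|_{L^2}+\|\psi_j-u_j\|_{L^\infty(-1,1)}\Big),$$
and stated that asymptotic stability should be expected. For \eqref{cubic}, orbital stability was refined in \cite{CPP} and uniqueness was proved in \cite{AS,FSS}. Asymptotic stability is known for dark and black solitons of scalar equations \cite{BGS,GS,Ber,HM}. We know of no published result of this kind for the walls of \eqref{GP}.

The system differs from the scalar equations in an essential way. Each pure phase carries sound waves, whose frequencies fill the real line, and waves of the minority component, whose group velocity vanishes at the embedded threshold $\omega_\pm$. The wall couples the two kinds of waves and could trap them. We define a \emph{trapped mode} to be a real solution $(p,q)\ne0$ of
\begin{equation}\label{mode}
L_+p=\lambda q,\qquad L_-q=\lambda p,\qquad\text{with }\lambda>0\text{ and }p',q'\in L^2(\R).
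\end{equation}
It is either an eigenfunction for an embedded eigenvalue, or a threshold resonance which emits no sound (Lemma \ref{tails}). Our first result shows that there is no other obstruction. Let $\mathcal D$ be the set of $\Psi\in H^1_{loc}\cap L^\infty$ with $\rho(\Psi,U)<\infty$.

\begin{theorem}\label{criterion}
Assume {\rm(H)}, and let $U$ be a stable wall.

{\rm(a)} Suppose that $U$ has no trapped mode. Then there are $\delta_0,\sigma,C>0$ with the following property. If $\Psi_0\in\mathcal D$ and $\rho(\Psi_0,U)\le\delta_0$, the solution of \eqref{GP} is global, and there are $C^1$ functions $\alpha,\theta_1,\theta_2$, with $\alpha\equiv0$ in the pinned case, such that
$\e_j(t,x)=e^{-i\theta_j(t)}\psi_j(t,x+\alpha(t))-u_j(x)$ satisfies
\begin{equation}\label{decay}
\int_\R\Big(\int_\R e^{-\sigma|x|}\big(|\e|^2+|\partial_x\e|^2\big)dx+|\dot\alpha|^2+|\dot\theta|^2\Big)dt\le C\big(E(\Psi_0)-E(U)\big).
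\end{equation}
Moreover, as $t\to\pm\infty$, $\e(t)\to0$ locally uniformly, and $\dot\alpha(t),\dot\theta(t)\to0$.

{\rm(b)} If $U$ has a trapped mode, no choice of $\delta_0,\sigma,C$ and of the functions $\alpha,\theta$ makes \eqref{decay} true for all such $\Psi_0$.
\end{theorem}

We call $U$ \emph{asymptotically stable} when the conclusion of (a) holds. Conservation of energy rules out convergence in the distance $\rho$, so a local statement is the natural one. Note that \eqref{decay} gives $\alpha(t)=o(|t|^{1/2})$, whereas the bound in \cite[Theorem 1.5]{ABCP} is linear in $t$.

The proof starts from a large-scale virial estimate, with the weights of Kowalczyk, Martel and Mu\~noz \cite{KMM} and the renormalized momentum used for dark solitons \cite{BGS}. The idea of closing such an estimate by a linear bound in the frequency domain is due to Cuccagna and Maeda \cite{CM}; see also \cite{CDM}. In place of their Kato smoothing estimates we use a compactness lemma on a bounded interval. It treats the zero frequency, the thresholds and the high frequencies together.

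The main task is to exclude trapped modes. Embedded eigenvalues have been excluded for ground states of scalar equations \cite{CGP,Kim}, but those results do not cover \eqref{mode}, which is of eighth order and has no explicit coefficients in general. We show that even a whole one-parameter family of systems generically has no trapped mode.

Fix an open interval $J=(j_-,j_+)$ with $0<j_-<j_+<a^2$, and a smooth function $\varkappa\ge0$ which is positive exactly on $J$. Let $\mathcal G$ be the Fr\'echet space of smooth functions on $\R^2_+$ that are bounded together with all their derivatives. Recall that a residual set contains a countable intersection of open dense sets, and in particular is dense.

\begin{theorem}\label{genericF}
Let $V\equiv0$. Let $F^s$, with $s$ in an open interval, be a smooth family satisfying {\rm(H)} with the same $a,b$. There is a residual set $\mathcal G_*\subset\mathcal G$ such that, for every $G\in\mathcal G_*$ and \emph{every} $s$, no monotone wall of
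$$F=F^s+\varkappa(\xi_1)\,G(\xi_1,\xi_2)$$
has a trapped mode. Whenever this $F$ is admissible, all its energy-minimizing walls are asymptotically stable.
\end{theorem}

Constant families are allowed, so the expectation of \cite{ABCP} is correct for generic admissible nonlinearities. If $\inf G>0$ and $G$ is small in $C^2$, then $F^\gamma+\varkappa G$ is admissible for all $\gamma>1$. These conditions on $G$ are open, and we obtain:

\begin{corollary}
There are functions $G$, arbitrarily small in any prescribed $C^k$ norm, such that for every $\gamma>1$ the energy-minimizing walls of $F^\gamma+\varkappa G$ exist and are asymptotically stable.
\end{corollary}

Finally, we keep the cubic nonlinearity exactly and add a localized potential, the same for both components. Fix $I=[-\ell,\ell]$, and let $\mathcal V$ be the Fr\'echet space of smooth real functions supported in $I$.

\begin{theorem}\label{genericV}
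There is a residual set $\mathcal V_*\subset\mathcal V$ such that, for every $V\in\mathcal V_*$ and \emph{every} $\gamma>1$, no wall of the cubic system \eqref{GP}--\eqref{cubic} has a trapped mode. In particular, every stable pinned wall is asymptotically stable.
\end{theorem}

Stable pinned walls are provided by \cite[Theorems 1.6, 1.7 and Section 6]{ABCP}. They exist for $V=\epsilon V_0$ and small $\epsilon>0$, near each nondegenerate local minimum of $y\mapsto\int V_0(x+y)(u_1^2+u_2^2-1)dx$, where $(u_1,u_2)$ is the free wall. By the implicit function theorem they persist under small changes of $V$.

\begin{remark}
We do not prove that $G=0$ or $V=0$ belongs to these residual sets. For the unperturbed cubic system at a given $\gamma$, Theorem \ref{criterion} reduces \eqref{decay} exactly to the ordinary differential equation \eqref{mode}, and we leave that question open.
\end{remark}

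That embedded eigenvalues tend to disappear under perturbation is classical; see \cite{AHS}. In our problem the linearized operator cannot be perturbed freely, the wall moves with the perturbation, and the thresholds and all values of the parameter must be covered. We therefore regard the equations for the wall and for the mode as one control system, and show that its linearization is controllable when the control is sufficiently irregular. This step is in the spirit of Sussmann \cite{Sus} and of Sontag's universal nonsingular controls \cite{Son}. A count of dimensions then finishes the proof.

Section 2 contains preliminary estimates. The virial estimate is proved in Section 3, and Theorem \ref{criterion} in Section 4. Sections 5 and 6 treat generic nonlinearities and generic potentials.

\section{Tails and Modulation}

By (H), $\mathbf a$ and $\mathbf b$ are hyperbolic equilibria of the stationary equation with $V=0$. We fix $\sigma>0$ so that $(U,U')$ approaches its limits at the rate $e^{-2\sigma|x|}$. The functions $h_j=u_j'/u_j$ are bounded. Each decays exponentially at the end where $u_j$ has a nonzero limit, while $h_1(-\infty)=\sqrt{\omega_-}$ and $h_2(+\infty)=-\sqrt{\omega_+}$. Unlabelled norms are those of $L^2(\R)$, and $v{:}w=(v_1w_1,v_2w_2)$.

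Write the equations in \eqref{mode} as a first order system for $Z=(p,q,p',q')\in\R^8$. Let $Z_0$ be the vector with $p=q=(0,1)$ and $p'=q'=0$.

\begin{lemma}\label{tails}
Let $Z$ be a trapped mode. As $x\to+\infty$, it converges exponentially to $0$ if $\lambda\ne\omega_+$, and to a multiple of $Z_0$ if $\lambda=\omega_+$. The limiting system has at most three exponents with negative real part, and exactly two if $\lambda=\omega_+$. The analogous statements hold at $-\infty$.
\end{lemma}

\begin{proof}
The limiting system decouples. For the first component, the exponents solve $\mu^2(\mu^2-2a^2F_{11}(a^2,0))=\lambda^2$. They form a real pair and a nonzero imaginary pair. For the second component, $\mu^2=\omega_+\pm\lambda$. This gives the count.

Since $p,q=O(|x|^{1/2})$, $Z$ grows at most polynomially. It therefore solves the limiting system with an exponentially decaying source. By variation of constants, it differs by an exponentially decaying term from a solution of the limiting system in the center subspace. Among such solutions, only the constant ones have $p',q'\in L^2$. Nonzero constant solutions exist only for $\lambda=\omega_+$, and are the multiples of $Z_0$.
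\end{proof}

We use the standard local Cauchy theory in $\mathcal D$; see \cite{Gal}, and \cite[Section 2]{KMeM} for the argument in a coupled system. The nonlinearity $\mathcal N_j(\Psi)=F_j(|\psi_1|^2,|\psi_2|^2)\psi_j$ is locally Lipschitz from $\Psi_0+H^1$ to $H^1$. Hence there is a unique local solution with $\Psi-\Psi_0\in C_tH^1$. It conserves $E$, and it continues as long as $\|\Psi'\|$ and $\||\psi_j|-u_j\|$ stay bounded. It is also a limit of smooth solutions, which justifies the time-integrated identities below.

For $v=U+\e$ with $\e=p+iq$, set $r_j=|v_j|-u_j$ and
$$D^2=\|\e'\|^2+\|r\|^2+\|\e_1\|_{L^2(\R_-)}^2+\|\e_2\|^2_{L^2(\R_+)} .$$
Then $|\e(x)|\le C(1+|x|)^{1/2}D$. Also $D\to0$ when $\rho(v,U)\to0$, since $|\e_j|\le|r_j|+2u_j$. Fix $0\le\chi\in C_c^\infty(-1,1)$, $\chi\not\equiv0$. We impose
\begin{equation}\label{orth}
\int\chi q_1=\int\chi q_2=0,\qquad\text{and in the free case also}\quad\int\chi p_1=0 .
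\end{equation}
The next lemma is a quantitative form of the orbital stability in \cite{ABCP,CPP}.

\begin{lemma}\label{modul}
Let $U$ be stable and let $\rho(\Psi_0,U)$ be small. Then $\delta^2:=E(\Psi_0)-E(U)$ is nonnegative and small, and the solution is global. There are $C^1$ functions $\alpha,\theta$, with $\alpha\equiv0$ in the pinned case, such that for all $t$ the function $\e(t)$ satisfies \eqref{orth} and
\begin{equation}\label{orb}
D+\|r\|_{H^1}\le C\delta,\qquad|\dot\alpha|+|\dot\theta|\le C\|\e\|_{L^2(-1,1)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $S_j=\partial_x-h_j$, so that $S_ju_j=0$ and $\|S_j\e_j\|\le CD$. Almost everywhere,
$$k_j:=|v_j'|^2-(|v_j|')^2=|S_j\e_j|^2-(S_jr_j)^2\ge0 .$$
In particular $\|r\|_{H^1}\le CD$, and for small $D$,
$$E(v)-E(U)=\sum_j\int k_j+E(U+r)-E(U)=\sum_j\int k_j+\langle L_+r,r\rangle+O(D^3).$$
Assume \eqref{orth}. On $(-1,1)$ we have $r=p+O(D^2)$. The essential spectrum of $L_+$ is positive by (H), and $\int\chi u_1'>0$ in the free case. Stability therefore gives $\langle L_+r,r\rangle\ge c\|r\|_{H^1}^2-CD^4$. Thus
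$$E(v)-E(U)\ge c\Lambda^2-CD^3,\qquad\Lambda:=\|r\|+\|S_1\e_1\|+\|S_2\e_2\|+D^2 .$$
Next, $|\int\chi\e_j|\le C\Lambda$ and
$$\e_j(x)=\frac{u_j(x)}{u_j(0)}\,\e_j(0)+\int_0^x\frac{u_j(x)}{u_j(y)}\,S_j\e_j(y)\,dy,$$
so $|\e_j(0)|\le C\Lambda$. On the half-line where $u_j\to0$ the kernel is $O(e^{-c|x-y|})$, which bounds $\e_j$ in $L^2$ there by $C\Lambda$. On the other half-line, $|\e_j|\le C(1+|x|)^{1/2}\Lambda$ and $h_j$ decays exponentially. Since $\e_j'=S_j\e_j+h_j\e_j$, we get $D\le C\Lambda$. Hence $E(v)-E(U)$ is comparable to $D^2$.

As long as the solution is close to the orbit of $U$, the implicit function theorem provides $C^1$ functions $\alpha,\theta$ for which \eqref{orth} holds. Conservation of energy and a continuity argument give the first bound in \eqref{orb}. The equation for $\e$ is
\begin{equation}\label{lin}
p_t=L_-q+\dot\alpha U'+\Im g,\qquad-q_t=L_+p+\dot\theta{:}U+\Re g,
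\end{equation}
where $g=\dot\theta{:}\e+i\dot\alpha\e'+O(|\e|^2)$. Testing with $\chi$ and using \eqref{orth} gives the second bound. Together the two bounds give global existence.
\end{proof}

\section{Virial Estimate}

For $A\ge R\ge2$ define the Hilbert norm
$$\|\e\|_A^2=\|\e'\|_{L^2(-A,A)}^2+\|p_1\|_{L^2(0,A)}^2+\|p_2\|^2_{L^2(-A,0)}+\|\e\|^2_{L^2(-R,R)} .$$
We use the same notation for complex pairs $(p,q)$. The point of the next estimate is that $R$ and $C_1$ do not depend on $A$.

\begin{prop}\label{virial}
Let $U$ be stable. There are $R,A_0,C_1$ such that for $A\ge A_0$, $\delta\le\delta(A)$ and all $T>0$,
\begin{equation}\label{vir}
\int_{-T}^T\Big(\|\e\|_A^2+\int e^{-\sigma|x|}(|\e|^2+|\e'|^2)dx\Big)dt\le C_1A\delta^2+C_1\int_{-T}^T\|\e\|^2_{L^2(-R,R)}dt .
\end{equation}
\end{prop}

\begin{proof}
Let $A\ge4/\sigma$ be large and put $N^2=\int e^{-\sigma|x|}|\e|^2dx$. Constants without a subscript $A$ are independent of $A$.

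\smallskip\noindent{\it Step 1: Comparison with the pure phase.}
On $x\ge-2$ put $w=\mathbf a+\e$ and $\eta=|w_1|^2-a^2$. Since
$\eta=|v_1|^2-u_1^2+2(a-u_1)p_1$, \eqref{orb} shows that $\eta$ and $w_2$ are $O(\delta)$ in $L^2\cap L^\infty$, and that $w'$ is $O(\delta)$ in $L^2$. In particular, we may write $w_1=\varrho e^{i\phi}$ with $\varrho$ close to $a$. The equation for $w$ is
$$iw_t=-w''+\mathcal N(w)+\dot\theta{:}w+i\dot\alpha w'+f,$$
$$f=\mathcal N(U+\e)-\mathcal N(U)-\mathcal N(\mathbf a+\e)+V\e+\dot\theta{:}(U-\mathbf a)+i\dot\alpha U' .$$
Since $\mathcal N(\mathbf a)=0$ and $\e$ is bounded,
\begin{equation}\label{f}
|f|\le Ce^{-2\sigma x}(|\e|+N).
\end{equation}
No derivative of $\e$ occurs in this bound.

\smallskip\noindent{\it Step 2: The momentum identity.}
Let $P=\eta\phi'+\Im(\bar w_2w_2')=\Im(\bar w\cdot w')-a^2\phi'$. When $f$, $\dot\theta$ and $\dot\alpha$ vanish, one has
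$$\partial_t\Im(\bar w\cdot w')=\tfrac12(|w|^2)'''-\Big(2|w'|^2+\sum_j|w_j|^2F_j-F\Big)',\qquad\phi_t=\frac{\varrho''}\varrho-\phi'^2-F_1,$$
with $F$ evaluated at $(|w_1|^2,|w_2|^2)$. Hence $P_t=-\mathcal T'+K'''$ in that case, where
\begin{align*}
\mathcal T&=\Big(2+\frac{a^2}{\varrho^2}\Big)\varrho'^2+(2\varrho^2-a^2)\phi'^2+2|w_2'|^2+\eta F_1+|w_2|^2F_2-F,\\
K&=\tfrac12(|w|^2-a^2)-a^2\log(\varrho/a)=\tfrac12|w_2|^2+O(\eta^2).
\end{align*}
Expand $F$ at $(a^2,0)$. In $\eta F_1+|w_2|^2F_2-F$ the terms linear in $(\eta,|w_2|^2)$ cancel. Since $F_{11}>0$,
\begin{equation}\label{T}
\mathcal T\ge\tfrac12|w_1'|^2+2|w_2'|^2+c\eta^2-C|w_2|^4 .
\end{equation}

Let $\zeta_0$ be smooth and nondecreasing, equal to $0$ for $x\le-2$ and to $1$ for $x\ge-1$. Put
$$\zeta=\zeta_0e^{-x/A},\qquad\Phi(x)=\int_{-2}^x\zeta^2,\qquad\mathcal I=\int_{-2}^\infty\Phi P .$$
Then $|\mathcal I|\le CA\delta^2$. The density $P$ is gauge invariant, so $\dot\theta{:}w$ does not contribute to its evolution. Including the other two terms, we find
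\begin{align}\label{identity}
\dot{\mathcal I}={}&\int\Big(\zeta^2\mathcal T-(\zeta^2)''K\Big)-\dot\alpha\int\zeta^2P\notag\\
&+\int\Big(2\Phi\Re(\bar f\cdot w')+\zeta^2\Re\big(\eta f_1/w_1+\bar w_2f_2\big)\Big).
\end{align}

\smallskip\noindent{\it Step 3: Positivity.}
Let $z=\zeta w_2$ and $\mathcal R_+=\|\zeta w_1'\|^2+\|\zeta\eta\|^2+\|z'\|^2$. Integration by parts gives
$$\int\Big(2\zeta^2|w_2'|^2-\tfrac12(\zeta^2)''|w_2|^2\Big)=2\|z'\|^2+\int(\zeta\zeta''-\zeta'^2)|w_2|^2 .$$
The last integrand is supported in $[-2,-1]$, so its integral is $O(N^2)$. The rest of $K$ contributes at most $CA^{-2}\|\zeta\eta\|^2+CN^2$.

We treat the quartic term as in \cite{KMM}. On $x\ge-1$ we have $(\zeta^{-2})'=\frac2A\zeta^{-2}$, so
$$\frac2A\int_{-1}^\infty\zeta^2|w_2|^4=\int_{-1}^\infty(\zeta^{-2})'|z|^4\le4\int_{-1}^\infty\zeta|w_2|^3|z'| .$$
By Cauchy--Schwarz, $\int\zeta^2|w_2|^4\le CA^2\delta^2\|z'\|^2+CN^2$.

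Since $\zeta^2P=\zeta^2\eta\phi'+\Im(\bar zz')$, the term with $\dot\alpha$ in \eqref{identity} is at most $C\delta N\mathcal R_+^{1/2}$. The monotonicity of $\zeta_0$ gives $\Phi\le C(x+2)e^{x/A}\zeta$, and also $\zeta|w_2'|\le|z'|+C|\e|$. By \eqref{f}, the second line of \eqref{identity} is therefore at most $CN(\mathcal R_+^{1/2}+N)$ in absolute value. Using \eqref{T}, and taking $A$ large and $A\delta$ small, we conclude that
$\dot{\mathcal I}\ge c\mathcal R_+-CN^2$.

The same argument applies to $\mathbf b+\e$ on $x\le2$, with a quantity $\mathcal R_-$. For $\mathcal R=\mathcal R_++\mathcal R_-$ we obtain
\begin{equation}\label{R}
\int_{-T}^T\mathcal R\,dt\le CA\delta^2+C\int_{-T}^TN^2dt .
\end{equation}

\smallskip\noindent{\it Step 4: Conclusion.}
Integrating $w_1'$ and $z'$, and arguing likewise on the left, gives
\begin{equation}\label{pt}
|\e(x)|\le C\|\e\|_{L^2(-1,1)}+C(1+|x|)^{1/2}e^{|x|/A}\mathcal R^{1/2}.
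\end{equation}
Hence $N^2\le C\|\e\|^2_{L^2(-R,R)}+Ce^{-\sigma R/4}\mathcal R$. We fix $R$ so large that the last term is absorbed in \eqref{R}.

It remains to bound the integrand on the left of \eqref{vir} by $C(\mathcal R+\|\e\|^2_{L^2(-R,R)})$. On $x\ge-1$ we have $\zeta w_2'=z'+z/A$ and $|z(x)|\le(x+2)^{1/2}\|z'\|$. Also $\zeta\ge e^{-1}$ on $(-1,A)$. This controls both terms containing $\e'$ on the right half-line. Moreover $2ap_1=\eta-|\e_1|^2$, and by \eqref{orb} and \eqref{pt},
$$\big\||\e_1|^2\big\|_{L^2(0,A)}\le C_A\delta\big(\|\e\|_{L^2(-1,1)}+\mathcal R^{1/2}\big).$$
This controls $p_1$ once $C_A\delta\le1$. The left half-line is treated in the same way.
\end{proof}

\section{Asymptotic Stability}

The spectral hypothesis is used only in the following lemma.

\begin{lemma}\label{compact}
Let $U$ be stable and without trapped modes, and let $\kappa>0$. There are arbitrarily large $A$ with the following property. Suppose that $(p,q)\in H^1((-A,A);\C^4)$ satisfies \eqref{orth} and
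\begin{equation}\label{freq}
i\lambda p=L_-q+\mu U'+g^1,\qquad-i\lambda q=L_+p+\nu{:}U+g^2
\end{equation}
for some $\lambda\in\R$, $\nu\in\C^2$ and $\mu\in\C$, with $\mu=0$ in the pinned case. Then
$$\|(p,q)\|_{L^2(-R,R)}\le\kappa\|(p,q)\|_A+A\|(g^1,g^2)\|_{L^2(-A,A)} .$$
\end{lemma}

\begin{proof}
Otherwise, for every large integer $A=n$ there is a solution with
$$\|(p_n,q_n)\|_{L^2(-R,R)}=1,\qquad\|(p_n,q_n)\|_n\le1/\kappa,\qquad\|(g^1_n,g^2_n)\|_{L^2(-n,n)}\le1/n .$$
Test with $\chi$ those equations in \eqref{freq} that correspond to the conditions \eqref{orth}. The terms containing $\lambda_n$ drop out, so $\mu_n$ and $\nu_n$ are bounded. A subsequence of $(p_n,q_n)$ converges weakly in $H^1_{loc}$, and strongly in $L^2_{loc}$, to some $(p,q)\neq0$. By \eqref{freq}, $\lambda_n(p_n,q_n)$ is bounded in $H^{-1}(-R,R)$, so $\lambda_n$ is bounded too. In the limit we get a nonzero solution of \eqref{orth} and \eqref{freq} on $\R$ with $g^1=g^2=0$ and
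$$p',q'\in L^2(\R),\qquad p_1\in L^2(\R_+),\qquad p_2\in L^2(\R_-).$$

Suppose that $\lambda\ne0$. Put $\tilde p=p-\mu U'/(i\lambda)$ and $\tilde q=q+\nu{:}U/(i\lambda)$. Since $L_-(\nu{:}U)=0$ and $\mu L_+U'=0$, the real and imaginary parts of $(\tilde p,-i\operatorname{sgn}(\lambda)\tilde q)$ satisfy \eqref{mode} with frequency $|\lambda|$. They must vanish. Then \eqref{orth} gives $\mu=0$ and $\nu=0$, so $(p,q)=0$, a contradiction.

Suppose that $\lambda=0$. The first equation integrates to $u_jq_j'-u_j'q_j=\frac\mu2u_j^2+c_j$. The left side is in $L^2$, and $u_j^2$ has different limits at the two ends. Hence $\mu=c_j=0$. Thus $q_j$ is a multiple of $u_j$, and $q=0$ by \eqref{orth}. Now test the first component of $L_+p=-\nu{:}U$ with $\chi(\cdot-y)$ and let $y\to+\infty$. Since $p_1$ and $u_2p_2$ are in $L^2(\R_+)$, we get $\nu_1=0$. Similarly $\nu_2=0$. The equation $L_+p=0$ is hyperbolic at both ends and $p$ grows at most polynomially, so $p$ decays exponentially. Stability and \eqref{orth} give $p=0$, again a contradiction.
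\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}(a)]
Choose $\kappa$ with $8C_1\kappa^2\le1$, and then $A\ge A_0$ as in Lemma \ref{compact}. By \eqref{orb}, the remainder in \eqref{lin} and the function $\e$ satisfy
$$\|g\|_{L^2(-A,A)}\le C_A\delta\|\e\|_A,\qquad\|\e\|_{L^2(-A,A)}\le C_A\delta .$$
Let $0\le\beta(t)\le1$ be supported in $[-T,T]$, equal to $1$ on $[-T+1,T-1]$, and satisfy $|\dot\beta|\le2$. Multiply \eqref{lin} by $\beta$ and take the Fourier transform in time. At each frequency we obtain \eqref{orth} and \eqref{freq}, with sources coming from $\beta g$ and $\dot\beta\e$. Lemma \ref{compact} and Plancherel's theorem give
$$\int_{-T}^T\|\e\|^2_{L^2(-R,R)}dt\le(2\kappa^2+C_A\delta^2)\int_{-T}^T\|\e\|_A^2dt+C_A\delta^2 .$$
Insert this into \eqref{vir}. For small $\delta$ the integral on the right is absorbed. Letting $T\to\infty$ and using \eqref{orb} for $\dot\alpha,\dot\theta$, we obtain \eqref{decay}.

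On each bounded interval, $\e$ is bounded in $H^1$ and $\e_t$ in $H^{-1}$, uniformly in time. By interpolation, $t\mapsto\e(t)$ is uniformly continuous in the supremum norm on that interval. By \eqref{decay} this norm is square integrable in time, so it tends to zero. Then $\dot\alpha,\dot\theta\to0$ by \eqref{orb}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}(b)]
The linearized flow on $H^1$ conserves the nonnegative form
$$\mathcal Q(p+iq)=\langle L_+p,p\rangle+\sum_j\int u_j^2\big((q_j/u_j)'\big)^2 .$$
Let $\mathcal S$ be the real span of $i(u_1,0)$, $i(0,u_2)$ and, in the free case, $U'$. Let $d(\cdot)$ denote the distance to $\mathcal S$ in $L^2(-1,1)$. Stability and Poincar\'e's inequality give $d^2\le C\mathcal Q$.

Let $(p,q)$ be a trapped mode. Then $m(t)=p\cos\lambda t-iq\sin\lambda t$ solves the linearized equation. If $d(p)$ or $d(iq)$ were zero, \eqref{mode} would force $p=q=0$ on $(-1,1)$, hence everywhere. So $d(m(t))\ge c>0$ for all $t$.

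Let $\chi_L=\chi_1(\cdot/L)$, where $\chi_1\in C_c^\infty(\R)$ equals $1$ on $[-1,1]$. By Lemma \ref{tails}, $\mathcal Q(\chi_Lp)\le CL$, and $\chi_Lm$ solves the linearized equation with an error $O(L^{-3/2})$ in $H^1$. Let $e_L$ be the exact linear solution with datum $\chi_Lp$. Duhamel's formula gives $\mathcal Q(e_L-\chi_Lm)^{1/2}\le CtL^{-3/2}$. Hence $d(e_L(t))\ge c/2$ for $0\le t\le c'L^{3/2}$.

Fix $L$ and let $s\to0$. The solution of \eqref{GP} with datum $U+s\chi_Lp$ equals $U+se_L+O(s^2)$ in $H^1$ on this time interval. Its excess energy is $s^2\mathcal Q(\chi_Lp)+o(s^2)$. The infimum of $\|\e(t)\|_{L^2(-1,1)}$ over the phases, and over translations in the free case, is $s\,d(e_L(t))+o(s)$. So \eqref{decay} would imply $L^{3/2}\le CL$ for all large $L$, which is false.
\end{proof}

\section{Domain walls for a generic nonlinearity}

We first set up a shooting argument which also serves in Section 6. For $V=0$ and $F=F^s$, the stationary equation and \eqref{mode} form an autonomous system for
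$$Y=(U,U',Z)\in\R^{12},$$
with parameters $(s,\lambda)$.

\begin{lemma}\label{charts}
Consider the triples $(s,\lambda,Y)$ whose forward orbit satisfies $U\to\mathbf a$ and $p',q'\in L^2(\R_+)$. They are covered by countably many smooth families $Y=Y^+(s,\lambda,\tau)$, where $\tau$ has at most five components, and $U\to\mathbf a$ along every orbit in these families. Imposing $|Z|=1$ removes one component of $\tau$. Prescribing $u_1$, at points where $u_1'\neq0$, removes another. The same holds at $-\infty$, with families $Y^-$.
\end{lemma}

\begin{proof}
We use Lemma \ref{tails}, whose proof involves only the half-line. If $\lambda\ne\omega_+(s)$, the orbit converges exponentially to the equilibrium $(\mathbf a,0,0)$. So it lies on the strong stable manifold of that point, which has dimension at most $2+3$ and depends smoothly on $(s,\lambda)$.

If $\lambda=\omega_+(s)$, the orbit lies on the strong stable manifold of one of the equilibria $(\mathbf a,0,cZ_0)$, $c\in\R$. The linearization there is block triangular, with spectrum independent of $c$. The manifold has dimension $2+2$ and depends smoothly on $(s,c)$. We count $c$ as the fifth component of $\tau$, and let this family be independent of $\lambda$.

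Flowing the local manifolds backward by integer times gives countably many families. The manifolds, taken together over $c$ in the second case, are invariant under the flow and under the scaling of $Z$. Scaling changes $|Z|$ and fixes $u_1$, while the flow changes $u_1$. Thus the two extra conditions are regular and independent.
\end{proof}

Let $\mathcal X$ be $\mathcal G$ or $\mathcal V$, and let $\mathcal X^k$ be its completion in the $C^k$ norm.

\begin{lemma}\label{sard}
Let $d<d'$, and let $\mathcal K\subset\R^d$ be compact. Let $\mathcal Z\subset\mathcal X^3\times\mathcal K$ be closed. Let $\Theta$ be a map from a neighborhood of $\mathcal Z$ in $\mathcal X^3\times\R^d$ to $\R^{d'}$, which vanishes on $\mathcal Z$ and is $C^1$ on finite-dimensional affine subspaces. Suppose that for each $k\ge3$ there is a dense set of $\mathbf x\in\mathcal X^k$ such that $\partial_{\mathbf x}\Theta(\mathbf x,\tau)$ maps $\mathcal X$ onto $\R^{d'}$ whenever $(\mathbf x,\tau)\in\mathcal Z$. Then the projection $\mathcal B$ of $\mathcal Z$ to $\mathcal X^3$ meets $\mathcal X$ in a closed nowhere dense set.
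\end{lemma}

\begin{proof}
The set $\mathcal B$ is closed because $\mathcal K$ is compact. Take $\mathbf x$ in the dense subset of $\mathcal X^k$. By compactness there are $\mathbf x_1,\dots,\mathbf x_M\in\mathcal X$ such that $(t,\tau)\mapsto\Theta(\mathbf x+\sum t_i\mathbf x_i,\tau)$ is a submersion at all points corresponding to $\mathcal Z$ with $|t|$ small. Near these points its zero set is a $C^1$ manifold of dimension $M+d-d'<M$. The projection of this manifold to $t\in\R^M$ has measure zero. So $\mathbf x$ is a limit in $\mathcal X^k$ of points outside $\mathcal B$. As $\mathcal B$ is closed, these points can be taken in $\mathcal X$. Since $k$ is arbitrary, $\mathcal X\setminus\mathcal B$ is dense in $\mathcal X$.
\end{proof}

We call a function \emph{$k$-rough} on an interval if it is $C^k$, but is $C^{k+1}$ on no open subinterval. Adding to a smooth function a small $k$-fold primitive of a continuous nowhere differentiable function makes it $k$-rough.

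We now let $F=F^s+\varkappa G$. Along a wall, $|U'|^2=F$. A monotone wall crosses the strip $\xi_1\in J$ exactly once, and solves the unperturbed equation outside it. Inside the strip we take $u_1$ as the independent variable and substitute $u_1'=(F-u_2'^2)^{1/2}$. The result is a system for $(u_2,u_2',Z)\in\R^{10}$ on $\sqrt{j_-}\le u_1\le\sqrt{j_+}$. Let $\mathcal E$ denote the final value of its solution, for given initial value and given $s,\lambda,G$.

\begin{lemma}\label{controlF}
Let $k\ge3$ and $G=G_0+G_1(\xi_1)$, with $G_0\in\mathcal G$ and $G_1$ $k$-rough on $J$. Consider a solution across the strip with $\lambda>0$, $u_2>0$, $u_1'>0>u_2'$ and $Z\ne0$. Then $\partial_G\mathcal E$ maps $\mathcal G$ onto $\R^{10}$.
\end{lemma}

\begin{proof}
{\it Step 1: For a nonzero solution of the equations in \eqref{mode}, $p$ is not parallel to $U'$ throughout any subinterval.}
The function $G_1$ enters the equations only through $F_1\in C^{k-1}$ and $F_{11}\in C^{k-2}$. The equations therefore give
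$$u_1,q_1\in C^{k+1},\qquad u_2\in C^{k+3},\qquad p_1\in C^k,\qquad p_2\in C^{k+2}.$$
On the other hand, $u_1''=F_1u_1$ is $C^k$ on no subinterval, because $u_1'\ne0$ and $\varkappa G_1$ is $k$-rough.

Suppose that $p=\beta U'$ on a subinterval. Then $\beta=p_2/u_2'\in C^{k+2}$. Since $L_+U'=0$, the first component of $L_+p=\lambda q$ reads
$$2\beta'u_1''=-\beta''u_1'-\lambda q_1\in C^k .$$
Hence $\beta'\equiv0$. It follows that $\lambda q=L_+p=0$ and $\lambda p=L_-q=0$, a contradiction.

\smallskip\noindent{\it Step 2: Variations of $Z$.}
Write the orbit as $u_2^2=\Gamma(u_1^2)$. Consider
$$\delta F=h(\xi_1)\big(\xi_2-\Gamma(\xi_1)\big)^2,\qquad h\in C_c^\infty(J),$$
cut off for large $\xi_2$. This is of the form $\varkappa\,\delta G$ with $\delta G\in\mathcal G^k$. It changes neither $U$ nor $L_-$, and
$$\delta L_+=4h(u_1^2)\,\mathbf n\otimes\mathbf n,\qquad\mathbf n=(-\Gamma'u_1,u_2)\perp U' .$$
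For two solutions $Z,\tilde Z$, the Wronskian $p'\cdot\tilde p-p\cdot\tilde p'+q'\cdot\tilde q-q\cdot\tilde q'$ is constant, and it is a nondegenerate bilinear form. The Wronskian of the final variation $\delta Z$ with $\tilde Z$ equals
$$4\int h(u_1^2)\,(\mathbf n\cdot p)(\mathbf n\cdot\tilde p)\,dx .$$
If $\tilde Z\ne0$, Step 1 shows that the last two factors are nonzero on open dense sets, so the integral is nonzero for some $h$. These variations therefore span $\{0\}\times\R^8$.

\smallskip\noindent{\it Step 3: Variations of the wall.}
Now take $\delta F=h(\xi_1)(\xi_2-\Gamma(\xi_1))$, which vanishes on the orbit. The variation $\mathbf y=(\delta u_2,\delta u_2')$ solves
$$\frac{d\mathbf y}{du_1}=\mathcal A\,\mathbf y+\Big(0,\frac{hu_2}{u_1'}\Big),\qquad\text{where }\ \mathcal A_{12}=\frac{|U'|^2}{u_1'^3}\ne0 .$$
If a solution of the adjoint system annihilates all final values of $\mathbf y$, its second component vanishes identically. Since $\mathcal A_{12}\neq0$, so does its first. Thus the final values of $\mathbf y$ span $\R^2$.

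Steps 2 and 3 give surjectivity. It persists when the variations are approximated by smooth ones.
\end{proof}

\begin{proof}[Proof of Theorem \ref{genericF}]
Take a family $Y^-$ from Lemma \ref{charts}, restricted by $u_1^2=j_-$ and $|Z|=1$, and a family $Y^+$, restricted by $u_1^2=j_+$. Together with $(s,\lambda)$ they involve at most $2+3+4=9$ parameters. Let $\Theta\in\R^{10}$ be the final value $\mathcal E$ of the solution starting from $Y^-$, minus the coordinates $(u_2,u_2',Z)$ of $Y^+$.

Restrict the parameters to a compact set $\mathcal K$ and fix an integer $M$. Let $\mathcal Z$ be the set of zeros of $\Theta$ for which $u_2$, $u_1'$ and $-u_2'$ stay in $[1/M,M]$ across the strip. This set is closed by continuous dependence for ordinary differential equations. Since $9<10$, Lemmas \ref{sard} and \ref{controlF} show that the corresponding functions $G$ form a nowhere dense subset of $\mathcal G$.

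Countably many choices of $Y^\pm$, $\mathcal K$ and $M$ account for every monotone wall with a trapped mode, for all $s$ and $\lambda$. Let $\mathcal G_*$ be the complement of the union of the resulting sets. The last assertion follows from \cite[Theorem 3.1]{ABCP} and Theorem \ref{criterion}.
\end{proof}

\section{Domain walls under a generic localized potential}

In this section $F=F^\gamma$. The single function $V$ must now steer all twelve coordinates of $Y$.

\begin{lemma}\label{controlV}
Let $\gamma>1$, $\lambda>0$, and let $V$ be $k$-rough on $I$. Consider a solution $Y$ on $I$ with $u_1,u_2>0$, $u_1\not\equiv u_2$ and $Z\ne0$. Then, with $Y(-\ell)$ fixed, the derivative of $Y(\ell)$ with respect to $V$ maps $\mathcal V$ onto $\R^{12}$.
\end{lemma}

\begin{proof}
{\it Step 1: The total density as control.}
Write $U=\sqrt n(\cos\vartheta,\sin\vartheta)$, and set
$$c_1=\cos^2\vartheta,\quad c_2=\sin^2\vartheta,\quad\mathsf C=\operatorname{diag}(c_1,c_2,c_1,c_2),\quad m=\tfrac14(\gamma-1)\sin4\vartheta,$$
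$$X=\Big(\frac{p_1}{u_1},\frac{p_2}{u_2},\frac{q_1}{u_1},\frac{q_2}{u_2}\Big),\quad
B=2\begin{pmatrix}c_1&\gamma\sqrt{c_1c_2}\\\gamma\sqrt{c_1c_2}&c_2\end{pmatrix},\quad
\Sigma=\begin{pmatrix}0&\mathbf 1_2\\\mathbf 1_2&0\end{pmatrix}.$$
We have $u_1u_2'-u_2u_1'=n\vartheta'$, $(L_-q)_j=-u_j^{-1}(u_j^2(q_j/u_j)')'$ and $L_+=L_-+nB$. The equations for $Y$ are therefore equivalent to
\begin{equation}\label{control}
\begin{aligned}
\vartheta'&=n^{-1}\Pi,&\Pi'&=n^2m(\vartheta),\\
X'&=n^{-1}\mathsf C^{-1}\Xi,\qquad&\Xi'&=\mathsf C^{1/2}\big(n^2(B\oplus0)-\lambda n\Sigma\big)\mathsf C^{1/2}X,
\end{aligned}
\end{equation}
together with
\begin{equation}\label{Vn}
V=\frac{(\sqrt n)''}{\sqrt n}-\frac{\Pi^2}{n^2}-c_1F_1-c_2F_2 .
\end{equation}
Since $V$ is $k$-rough, $n$ is $C^{k+2}$, and \eqref{Vn} shows that it is $(k+2)$-rough.

The derivative in the lemma is continuous for the $L^1$ norm of $\delta V$. Its range is therefore the same on $\mathcal V$ as on $C(I)$. By \eqref{Vn}, every smooth variation $\delta n$ vanishing near $-\ell$ is produced by some $\delta V\in C(I)$. In particular $(n,n')(\ell)$ can be varied freely. It suffices to show that the variations $\delta n\in C_c^\infty(-\ell,\ell)$ move the final value of $(\vartheta,\Pi,X,\Xi)$ in all ten directions.

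Suppose they do not. Then the adjoint of the linearization of \eqref{control} has a nonzero solution $(\pi,y,\varpi,\tilde X)$, dual to $(\vartheta,\Pi,X,\Xi)$, along which $\partial_nH=0$. Here $H$ is the pairing of this covector with the right side of \eqref{control}. For a symmetric $4\times4$ matrix function $S(\vartheta)$, write $[S]=\mathsf C^{1/2}\tilde X\cdot S\,\mathsf C^{1/2}X$. Then
$$H=n^{-1}\mathsf K+n^2\mathsf P-\lambda n\mathsf M,$$
$$\mathsf K=\pi\Pi+\varpi\cdot\mathsf C^{-1}\Xi,\qquad\mathsf P=my+[B\oplus0],\qquad\mathsf M=[\Sigma].$$
The state and the covector together form a trajectory $\Omega(x)\in\R^{20}$ of the Hamiltonian $H$. Since $n\in C^{k+2}$, this trajectory is $C^{k+3}$.

\smallskip\noindent{\it Step 2: Consequences of roughness.}
Suppose that $f$ is smooth and $f(\Omega(x),n(x))\equiv0$. Then $\partial_nf(\Omega(x),n(x))\equiv0$. Otherwise the implicit function theorem would make $n$ of class $C^{k+3}$ on a subinterval. By iteration, all derivatives of $f$ in $n$ vanish along the trajectory. If $f$ is a Laurent polynomial in $n$, each of its coefficients therefore vanishes along $\Omega$.

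Applied to $\partial_nH$, this shows that $\mathsf K,\mathsf P,\mathsf M$ vanish along $\Omega$. If a smooth function $f(\Omega)$ vanishes along the trajectory, then so does
$$\frac{df}{dx}=n^{-1}\{f,\mathsf K\}+n^2\{f,\mathsf P\}-\lambda n\{f,\mathsf M\},$$
and hence so does each of these three Poisson brackets. Thus the whole Lie algebra $\mathfrak g$ generated by $\mathsf K,\mathsf P,\mathsf M$ vanishes along $\Omega$.

\smallskip\noindent{\it Step 3: The brackets.}
For functions $f,g$ of $(\vartheta,y,X,\tilde X)$ alone, a direct computation gives
$$f\star g:=\{\{f,\mathsf K\},g\}=f_\vartheta g_y+f_yg_\vartheta+f_X\cdot\mathsf C^{-1}g_{\tilde X}+f_{\tilde X}\cdot\mathsf C^{-1}g_X .$$
In particular $[S]\star[S']=[S\circ S']$, where $S\circ S'=SS'+S'S$. So $\mathsf M\star\mathsf M=2[\mathbf 1]$, and
$$\mathsf P\star[\mathbf 1]=[S_0],\qquad S_0=(m\mathsf D+2B)\oplus m\mathsf D,\qquad\mathsf D=\operatorname{diag}(-2\tan\vartheta,\,2\cot\vartheta).$$

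Fix $\vartheta\in(0,\pi/2)$ with $\vartheta\ne\pi/4$, so that $m\ne0$. The space $\mathcal J=\{S(\vartheta):[S]\in\mathfrak g\}$ is closed under $\circ$ and contains $\mathbf 1$, $\Sigma$ and $S_0$. We claim that it contains every symmetric matrix.

Since $\Sigma\circ(\Sigma\circ S_0)=2S_0+2\Sigma S_0\Sigma$, it contains
$$S_0-\Sigma S_0\Sigma=2\big(B\oplus(-B)\big).$$
The matrix $B$ has trace $2$ and negative determinant, because $\gamma>1$. Hence $B\oplus(-B)$ has four distinct eigenvalues. Its spectral projections are polynomials in it, so they belong to $\mathcal J$. These are the diagonal matrix units $E_{ii}$ in the basis $(e_\pm,0)$, $(0,e_\pm)$, where $e_\pm$ are orthonormal eigenvectors of $B$.

For $i\ne j$ we have $E_{ii}\circ(E_{jj}\circ S)=S_{ij}(E_{ij}+E_{ji})$. So $E_{ij}+E_{ji}\in\mathcal J$ whenever some $S\in\mathcal J$ has $S_{ij}\ne0$. The matrix $\Sigma$ links $(e_\pm,0)$ to $(0,e_\pm)$ in this way. The matrix $S_0$ links $(0,e_+)$ to $(0,e_-)$. Indeed $m\,e_+\cdot\mathsf De_-\ne0$, because $\mathsf D$ is diagonal and not scalar, while $e_\pm$ are not coordinate vectors. These links connect all four basis vectors. Since $(E_{ij}+E_{ji})\circ(E_{jl}+E_{lj})=E_{il}+E_{li}$ for distinct $i,j,l$, the claim follows.

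\smallskip\noindent{\it Step 4: Conclusion.}
Since $u_1\not\equiv u_2$, there is an open interval on which $\vartheta\ne\pi/4$. At each of its points $[S]=0$ for all symmetric $S$, so $X=0$ or $\tilde X=0$. Since $Z\ne0$, $X$ does not vanish identically on any subinterval. Therefore $\tilde X\equiv0$ on this interval. Then $\mathsf P=0$ gives $y\equiv0$. The adjoint equations $\tilde X'=-n^{-1}\mathsf C^{-1}\varpi$ and $y'=-\pi/n$ give $\varpi=0$ and $\pi=0$. The adjoint solution is zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{genericV}]
Outside $I$ the potential vanishes, so Lemma \ref{charts} applies with $s=\gamma$. For a wall with a trapped mode, normalized by $|Z(-\ell)|=1$, the values $Y(\pm\ell)$ lie in families $Y^\pm$. Together with $(\gamma,\lambda)$ these involve at most $2+4+5=11$ parameters. Let $\Theta=Y(\ell)-Y^+\in\R^{12}$, where $Y$ is the solution with potential $V$ and $Y(-\ell)=Y^-$.

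Restrict the parameters to a compact set, and let $\mathcal Z$ be the closed set of zeros of $\Theta$ for which $1/M\le u_1,u_2\le M$ on $I$. At such a zero, $U$ extends to a solution joining $\mathbf b$ to $\mathbf a$. Hence $u_1\not\equiv u_2$ on $I$: otherwise symmetry and uniqueness for the stationary equation would give $u_1\equiv u_2$ on $\R$. The $k$-rough potentials are dense in $\mathcal V^k$, and $11<12$. By Lemmas \ref{sard} and \ref{controlV}, the corresponding potentials form a nowhere dense subset of $\mathcal V$.

Countably many such sets account for all walls with a trapped mode and all $\gamma>1$. Let $\mathcal V_*$ be the complement of their union. The last assertion follows from Theorem \ref{criterion}.
\end{proof}

\end{document}
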